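# A contraction proof of the Bochi–Navas theorem on cocycles of isometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bochi and Navas proved that the drift of a cocycle of isometries of a Busemann space equals the infimum of the displacements of continuous sections. On symmetric spaces, they also proved that a cocycle of zero drift can be perturbed to have an invariant section. We obtain both statements, in full generality, from one application of Banach's contraction principle. The same construction gives the ergodic form of the theorem and its versions for semiflows and abelian groups.

## 1. The theorem and its known proofs

Let $F$ be a continuous self-map, not necessarily invertible, of a compact Hausdorff space $\Omega$. Let $H$ be a *Busemann space*, that is, a complete geodesic space in which the distance between two geodesics is a convex function of time. Write $t\mapsto[x,y]_t$, $0\le t\le 1$, for the geodesic from $x$ to $y$. Then
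$$d([x,y]_t,[x',y']_t)\le(1-t)\,d(x,x')+t\,d(y,y').\tag{1}$$
With the topology of uniform convergence on bounded sets, $\operatorname{Isom}(H)$ is a topological group acting continuously on $H$.

A *cocycle* is a continuous map $A:\Omega\to\operatorname{Isom}(H)$, and a *section* is a continuous map $\varphi:\Omega\to H$. Fix $p\in H$. Put $A^{(n)}(\omega)=A(F^{n-1}\omega)\cdots A(\omega)$ and $f_n(\omega)=d(p,A^{(n)}(\omega)p)$. The *drift* and the *displacement* are
$$\rho=\lim_{n\to\infty}\frac1n\max_\Omega f_n,\qquad \operatorname{displ}(\varphi)=\max_\omega d\big(A(\omega)\varphi(\omega),\varphi(F\omega)\big).$$
The limit exists by subadditivity.

The space $H$ is *symmetric* if the following hold:

- Geodesics extend to $\mathbb R$.
- For all $q,x$ there is a unique point $\sigma_qx$ such that $q$ is the midpoint of $x$ and $\sigma_qx$.
- Each $\sigma_q$ is an isometry, and $(q,x)\mapsto\sigma_qx$ is continuous.

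**Main Theorem** (Bochi–Navas [BN, Theorems A and B]).

**(a)** $\rho=\inf_\varphi\operatorname{displ}(\varphi)$.

**(b)** *Suppose that $H$ is symmetric, and is either proper or of curvature bounded below in the sense of Alexandrov. If $\rho=0$, then $A$ is a limit, uniformly on $\Omega\times B$ for every bounded $B\subset H$, of cocycles that have an invariant section. These cocycles are cohomologous to cocycles with values in the stabilizer of $p$.*

### Known proofs

There are two proofs of (a) in [BN]. The first uses a Lipschitz barycenter map for Busemann spaces [N]. The second adapts [BGS, Lemma 6.6] and takes midpoints recursively over dyadic time scales. Part (a) also follows by applying a theorem of Gaubert and Vigeral [GV] to the space of sections. Their proof, which extends that of Kohlberg and Neyman [KN], extracts a horofunction from the fixed points of a family of contractions. Ponce [P] studied these fixed points for cocycles on $\mathbb R^l$, and showed that they are almost invariant when $\rho=0$.

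The only general proof of (b) that I know is the one in [BN]. It corrects an arbitrary almost invariant section by means of a uniform homogeneity lemma. That lemma rests on a displacement estimate for transvections. For non-proper spaces, the estimate takes an appendix of angle comparisons and hyperbolic trigonometry. For $\mathrm{GL}(d,\mathbb R)$-cocycles over homeomorphisms, there is an elementary proof in [BN2].

### What is new

The contribution is the proof. We use the fixed point of [KN, GV, P] and, as in [BN], perturb by a product of two symmetries. There are three simplifications.

1. Part (a) is just the a priori bound in Banach's theorem, applied to an iterate. It needs no barycenters, horofunctions or recursion over scales.
2. The fixed point fails to be invariant only along geodesics through $p$. The perturbation in (b) can therefore be read off on a line, with no uniform homogeneity lemma.
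3. The only remaining geometric input is the continuity of $q\mapsto\sigma_q$. For non-proper spaces, it follows from two uses of the median inequality.

The midpoint proof of (a) is also short, so the gain for (a) alone is modest. The larger gain is that the same section does all the remaining work.

Section 2 contains the whole proof of the Main Theorem. Sections 3–5 are complements. They recover the variational principle quoted in [BN], and Theorems C, D and E of that paper, without any of its three appendices. I do not treat its extension of Theorem E to virtually nilpotent groups.

## 2. Proof of the Main Theorem

### Part (a)

Let $X$ be the complete metric space of sections, with the supremum metric $D$. Regard $p$ as a constant section and write $|\varphi|=D(p,\varphi)$. The map
$$T:X\to X,\qquad T\varphi(\omega)=A(\omega)^{-1}\varphi(F\omega),$$
is $1$-Lipschitz. We have $\operatorname{displ}(\varphi)=D(\varphi,T\varphi)$ and $\rho=\lim|T^np|/n$. The triangle inequality gives $|T^np|\le 2|\varphi|+nD(\varphi,T\varphi)$, so $\rho\le\operatorname{displ}(\varphi)$ for every $\varphi$.

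For $0<\lambda<1$, let $c_\lambda x=[p,x]_\lambda$. By (1), the map $S_\lambda\varphi=T(c_\lambda\circ\varphi)$ is a $\lambda$-contraction of $X$. Its fixed point $\varphi_\lambda$ satisfies
$$\boxed{A(\omega)\varphi_\lambda(\omega)=c_\lambda\,\varphi_\lambda(F\omega).}\tag{2}$$
Since $c_\lambda$ moves $x$ by $(1-\lambda)d(p,x)$, this gives $\operatorname{displ}(\varphi_\lambda)\le(1-\lambda)|\varphi_\lambda|$. Since $S_\lambda^n$ fixes $\varphi_\lambda$, we also have $|\varphi_\lambda|\le|S_\lambda^np|+\lambda^n|\varphi_\lambda|$. Hence, for each $n\ge1$,
$$\rho\le\operatorname{displ}(\varphi_\lambda)\le(1-\lambda)|\varphi_\lambda|\le\frac{|S_\lambda^np|}{1+\lambda+\dots+\lambda^{n-1}}\ \xrightarrow[\lambda\to1]{}\ \frac{|T^np|}{n}.$$
Here $S_\lambda^np\to T^np$ by induction on $n$, because $D(S_\lambda\varphi,T\psi)\le D(\varphi,\psi)+(1-\lambda)|\psi|$. Letting $n\to\infty$, we obtain
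$$\lim_{\lambda\to1}\operatorname{displ}(\varphi_\lambda)=\lim_{\lambda\to1}(1-\lambda)|\varphi_\lambda|=\rho.\tag{3}$$
This proves (a). ∎

### Part (b)

**Lemma 1.** *Under the hypotheses of (b), the map $q\mapsto\sigma_q\in\operatorname{Isom}(H)$ is continuous.*

*Proof.* If $H$ is proper, this is the uniform continuity of $(q,x)\mapsto\sigma_qx$ on compact sets.

Otherwise, rescale so that the curvature is at least $-1$, and write $\langle x,y\rangle=\cosh d(x,y)$. For all $q,x,z$,
$$\langle z,x\rangle+\langle z,\sigma_qx\rangle\le2\langle z,q\rangle\langle x,q\rangle.$$
Indeed, equality is the median formula of the hyperbolic plane. By the definition of the curvature bound, a median in $H$ is at least as long as the median of the comparison triangle.

Put $a=\langle x,q\rangle$, $b=\langle x,r\rangle$ and $c=\langle q,r\rangle$. Use the inequality twice, together with $\langle\sigma_qx,x\rangle=2a^2-1$:
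$$\begin{aligned}
\langle\sigma_qx,\sigma_rx\rangle&\le2b\,\langle\sigma_qx,r\rangle-(2a^2-1)\\
&\le2b(2ac-b)-(2a^2-1)\\
&=1+4ab(c-1)-2(a-b)^2.
\end{aligned}$$
Thus $\cosh d(\sigma_qx,\sigma_rx)\le1+4ab(c-1)$. As $r\to q$, the right side tends to $1$ uniformly for $x$ in a bounded set. ∎

Now define
$$m_\lambda(\omega)=c_{(1-\lambda)/2}\,\varphi_\lambda(F\omega),\qquad A_\lambda(\omega)=\sigma_{m_\lambda(\omega)}\,\sigma_p\,A(\omega).$$
By Lemma 1, $A_\lambda$ is continuous.

*Invariance.* Let $\gamma:\mathbb R\to H$ be a geodesic, possibly constant, with $\gamma(0)=p$ and $\gamma(1)=\varphi_\lambda(F\omega)$. By (2), $A(\omega)\varphi_\lambda(\omega)=\gamma(\lambda)$. Reflecting this point in $\gamma(0)$ and then in $\gamma(\frac{1-\lambda}2)$ gives $\gamma(1)$. So $A_\lambda(\omega)\varphi_\lambda(\omega)=\varphi_\lambda(F\omega)$.

*Convergence.* By (3), $|m_\lambda|\le\frac12(1-\lambda)|\varphi_\lambda|\to0$. If $B$ is bounded, so is $\bigcup_\omega\sigma_pA(\omega)B$. Since $\sigma_p^2=\mathrm{id}$, Lemma 1 gives $A_\lambda\to A$ uniformly on $\Omega\times B$.

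*Conjugacy.* The isometry $U(\omega)=\sigma_{c_{1/2}\varphi_\lambda(\omega)}$ depends continuously on $\omega$ and sends $p$ to $\varphi_\lambda(\omega)$. Hence $U(F\omega)^{-1}A_\lambda(\omega)U(\omega)$ fixes $p$. This proves (b). ∎

**Example.** On positive definite matrices, take $p=I$ and the action $g\cdot P=gPg^{\mathsf T}$. The construction reads
$$A(\omega)P(\omega)A(\omega)^{\mathsf T}=P(F\omega)^\lambda,\qquad A_\lambda(\omega)=P(F\omega)^{(1-\lambda)/2}A(\omega).$$

## 3. The ergodic form

For an $F$-invariant Radon probability $\mu$, put
$$L(\mu)=\lim_n\frac1n\int f_n\,d\mu=\inf_n\frac1n\int f_n\,d\mu\le\rho.$$
If $\mu$ is ergodic, Kingman's theorem identifies $L(\mu)$ with the almost sure drift $\lim f_n/n$.

Bochi and Navas also express (a) in terms of these drifts, by quoting a variational principle from [S, SS]. That principle follows from the same fixed point. We use discounted orbit measures, a standard device in weak KAM theory (see [DFIZ]).

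**Proposition 2.** *Some ergodic $\mu$ has $L(\mu)=\rho$. Hence*
$$\max_{\mu\ \mathrm{ergodic}}L(\mu)=\inf_\varphi\operatorname{displ}(\varphi).$$

*Proof.* Let $u_\lambda(\omega)=d(p,\varphi_\lambda(\omega))$. The contraction property holds pointwise:
$$d(S_\lambda\varphi(\omega),S_\lambda\psi(\omega))\le\lambda\, d(\varphi(F\omega),\psi(F\omega)).$$
Since $S_\lambda^np\to T^np$, it follows that for fixed $n$, uniformly on $\Omega$ as $\lambda\to1$,
$$u_\lambda-\lambda^n\,u_\lambda\circ F^n\le f_n+o(1).\tag{4}$$
Let $\omega_\lambda$ maximize $u_\lambda$, and set $\mu_\lambda=(1-\lambda)\sum_{k\ge0}\lambda^k\delta_{F^k\omega_\lambda}$. When (4) is integrated against $\mu_\lambda$, its left side telescopes:
$$\int f_n\,d\mu_\lambda+o(1)\ \ge\ (1-\lambda)\sum_{k=0}^{n-1}\lambda^ku_\lambda(F^k\omega_\lambda)\ \ge\ n(1-\lambda)|\varphi_\lambda|-o(1).$$
The second inequality uses (4) at $\omega_\lambda$, with $k$ in place of $n$. By (3), the right side tends to $n\rho$.

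Let $\mu$ be a weak-* cluster point of $\mu_\lambda$ as $\lambda\to1$. It is invariant, because $\mu_\lambda=(1-\lambda)\delta_{\omega_\lambda}+\lambda F_*\mu_\lambda$. By the estimate above, $L(\mu)=\rho$.

The function $L$ is affine and upper semicontinuous. So $\{L=\rho\}$ is a nonempty compact face of the set of invariant probabilities. By the Krein–Milman theorem it has an extreme point, and this measure is ergodic. ∎

## 4. Semiflows

Let $H$ be a Cartan–Hadamard manifold, possibly modeled on a Hilbert space. It satisfies (1), and $\log_xy=\exp_x^{-1}y$ is smooth in $(x,y)$ [L, Chapter IX].

The setting is that of [BN]. We have a continuous semiflow $F^t$ on $\Omega$ and a continuous map $\mathfrak a$ from $\Omega$ to the space of Killing fields, which carries the topology of uniform convergence on bounded sets. The map $\mathfrak a$ generates a cocycle of isometries by
$$A^{(0)}(\omega)=\mathrm{id},\qquad \partial_tA^{(t)}(\omega)x=\mathfrak a(F^t\omega)\big(A^{(t)}(\omega)x\big).$$
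The point $A^{(t)}(\omega)x$ depends continuously on $(t,\omega,x)$, and $A^{(s+t)}(\omega)=A^{(s)}(F^t\omega)A^{(t)}(\omega)$. Define $\rho$ as before, and write $\varphi'(\omega)=\partial_t\varphi(F^t\omega)|_{t=0^+}$.

**Theorem 3** ([BN, Theorems C and D]).

**(a)** *For every $\eta>0$ there is a section $\varphi$ such that $\varphi'$ exists, is continuous, and satisfies $\|\varphi'(\omega)-\mathfrak a(\omega)(\varphi(\omega))\|\le\rho+\eta$ for all $\omega$.*

**(b)** *If $H$ is symmetric and $\rho=0$, then $\mathfrak a$ is a limit, uniformly on $\Omega\times B$ for bounded $B$, of generators whose cocycles have an invariant section. These cocycles are cohomologous to cocycles fixing $p$.*

We replace $c_\lambda$ by a differential equation. The fixed point is then automatically differentiable along the semiflow.

**Lemma 4.** *Let $\varepsilon>0$, let $z\in H$, and let $b:[0,t]\to H$ be continuous. The problem*
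$$\dot x(s)=-\varepsilon\log_{x(s)}b(s),\qquad x(t)=z,\tag{5}$$
*has a unique solution on $[0,t]$. For two sets of data,*
$$d(x_1(0),x_2(0))\le e^{-\varepsilon t}d(z_1,z_2)+(1-e^{-\varepsilon t})\max_s d(b_1(s),b_2(s)).\tag{6}$$

*Proof.* Local existence and uniqueness are standard. For $h\downarrow0$, equation (5) says that $x(s-h)$ is within $o(h)$ of $[x(s),b(s)]_{\varepsilon h}$. By (1), the function $g(s)=d(x_1(s),x_2(s))-\max d(b_1,b_2)$ satisfies
$$g(s-h)\le(1-\varepsilon h)g(s)+o(h).$$
So $e^{-\varepsilon s}g(s)$ is nondecreasing wherever both solutions exist.

Comparison with $x_2\equiv b_2\equiv p$ shows that a solution stays bounded in backward time, and hence has bounded speed. By completeness it extends to $[0,t]$. The monotonicity now gives (6). ∎

*Proof of Theorem 3(a).* Let $T^t\varphi(\omega)=A^{(t)}(\omega)^{-1}\varphi(F^t\omega)$. Define $S_\varepsilon^t\varphi(\omega)=x(0)$, where $x$ solves (5) with
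$$b(s)=T^sp(\omega),\qquad z=T^t\varphi(\omega).$$
By (6), $S_\varepsilon^t$ maps $X$ to $X$ and is an $e^{-\varepsilon t}$-contraction.

Equation (5) is equivariant under isometries. The cocycle identity and uniqueness therefore give $x(s)=T^sS_\varepsilon^{t-s}\varphi(\omega)$, and hence $S_\varepsilon^t=S_\varepsilon^sS_\varepsilon^{t-s}$. These commuting contractions have a common fixed point $\varphi_\varepsilon$.

For $\varphi=\varphi_\varepsilon$, the formula for $x(s)$ becomes $\varphi_\varepsilon(F^s\omega)=A^{(s)}(\omega)x(s)$. In a chart, the right side is $x(s)+s\,\mathfrak a(\omega)(x(0))+o(s)$. Thus
$$\varphi_\varepsilon'(\omega)=\mathfrak a(\omega)(\varphi_\varepsilon(\omega))-\varepsilon\log_{\varphi_\varepsilon(\omega)}p.\tag{7}$$
This is continuous in $\omega$, and its last term has norm at most $\varepsilon|\varphi_\varepsilon|$.

As in Section 2,
$$\varepsilon|\varphi_\varepsilon|\le\frac{\varepsilon}{1-e^{-\varepsilon t}}\,|S_\varepsilon^tp|.$$
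By (6) with $x_2\equiv b_2\equiv p$, we have $\limsup_{\varepsilon\to0}|S_\varepsilon^tp|\le|T^tp|$. Letting $\varepsilon\to0$ and then $t\to\infty$ gives $\limsup_{\varepsilon\to0}\varepsilon|\varphi_\varepsilon|\le\rho$. ∎

*Proof of Theorem 3(b).* We use the following standard facts [L, Chapter XIII]. For $v\in T_qH$, the maps $\sigma_{\exp_q(sv/2)}\sigma_q$ form a one-parameter group that translates the geodesic $s\mapsto\exp_q(sv)$ along itself. Its Killing field $\xi_v$ is linear in $v$, with $\xi_v(q)=v$ and $\nabla\xi_v(q)=0$.

Let $k^2$ be the norm of the curvature tensor, which is constant by homogeneity. Along a unit-speed geodesic from $q$, the field $\xi_v$ is a Jacobi field $J$ with $J(0)=v$, $J'(0)=0$ and $\|J''\|\le k^2\|J\|$. Gronwall's inequality gives
$$\|\xi_v(x)\|\le\cosh\big(k\,d(q,x)\big)\,\|v\|.\tag{8}$$

Put $v(\omega)=\log_p\varphi_\varepsilon(\omega)$ and
$$\mathfrak a_\varepsilon(\omega)=\mathfrak a(\omega)+\varepsilon\,\xi_{v(\omega)}.$$
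By linearity and (8), $\mathfrak a_\varepsilon$ is continuous. It converges to $\mathfrak a$ as required, since $\varepsilon\|v(\omega)\|\le\varepsilon|\varphi_\varepsilon|\to0$.

At the point $\varphi_\varepsilon(\omega)$, the field $\xi_{v(\omega)}$ equals the velocity of the geodesic it translates, namely $-\log_{\varphi_\varepsilon(\omega)}p$. So (7) says that $\varphi_\varepsilon'(\omega)=\mathfrak a_\varepsilon(\omega)(\varphi_\varepsilon(\omega))$. Hence $t\mapsto\varphi_\varepsilon(F^t\omega)$ solves the equation defining the cocycle of $\mathfrak a_\varepsilon$, and $\varphi_\varepsilon$ is invariant.

The conjugacy is $U(\omega)=\sigma_{c_{1/2}\varphi_\varepsilon(\omega)}$, as before. To see that it is continuous, note that orbits of a Killing field have constant speed. So (8) gives
$$d(\sigma_rx,\sigma_qx)=d(x,\sigma_r\sigma_qx)\le2d(q,r)\cosh\big(k\,d(q,x)\big).\qquad∎$$

## 5. Abelian groups

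**Theorem 5** ([BN, Theorem E]). *Let a finitely generated abelian group $\Gamma$ act on $\Omega$ by homeomorphisms. Let $A^{(g)}$, $g\in\Gamma$, be a continuous cocycle of isometries of a Busemann space over this action, with zero drift along each generator. Then there are sections $\varphi_N$ such that, for every $g\in\Gamma$,*
$$\max_\omega d\big(A^{(g)}(\omega)\varphi_N(\omega),\varphi_N(g\omega)\big)\to0.$$

*Proof.* The maps $T_g\varphi(\omega)=A^{(g)}(\omega)^{-1}\varphi(g\omega)$ define an isometric action of $\Gamma$ on $X$. This action preserves the pointwise operation $[\cdot,\cdot]_\lambda$. It suffices to make $D(\varphi,T_g\varphi)$ small for all the generators at once.

Take a section $\psi$ and a generator $g$. Apply the proof of (3) with $\psi$ in place of the constant section $p$. It shows that the solution of $\varphi=T_g[\psi,\varphi]_\lambda$ satisfies $D(\varphi,T_g\varphi)\to0$ as $\lambda\to1$.

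For any $h\in\Gamma$, commutativity gives $T_h\varphi=T_g[T_h\psi,T_h\varphi]_\lambda$. By (1),
$$D(\varphi,T_h\varphi)\le(1-\lambda)D(\psi,T_h\psi)+\lambda D(\varphi,T_h\varphi),$$
so $D(\varphi,T_h\varphi)\le D(\psi,T_h\psi)$. We can therefore treat the generators one at a time, without increasing any displacement already made small. ∎
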